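\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FO}{\ensuremath{\mathsf{FO}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}_1}}
\newcommand{\MSOT}{\ensuremath{\mathsf{MSO}_2}}
\newcommand{\FOD}{\FO-\textsc{Discovery}}
\newcommand{\MSOD}{\MSO-\textsc{Discovery}}
\newcommand{\MSOTD}{\MSOT-\textsc{Discovery}}
\newcommand{\XP}{\ensuremath{\mathsf{XP}}}
\newcommand{\FPT}{\ensuremath{\mathsf{FPT}}}
\newcommand{\Wone}{\ensuremath{\mathsf{W}[1]}}
\newcommand{\MSS}{\textsc{Multidimensional Subset Sum}}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\tp}{tp}
\renewcommand{\phi}{\varphi}

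\begin{document}
\title{Short Proofs of the Meta-Theorems for Solution Discovery:\\ One Recurrence and One Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In solution discovery, tokens placed on a graph must be slid along edges, within a budget, until they occupy a set with a prescribed property.
Bousquet, Mouawad, Maaz, Nishimura, and Siebertz proved six meta-theorems for properties definable in first-order logic (\FO) and monadic second-order logic (\MSO\ and \MSOT).
We give short proofs of all six.
On the algorithmic side, their \XP\ algorithm for \MSOTD\ parameterized by treewidth is replaced by a single recurrence, and their \FPT\ algorithm for neighborhood diversity is streamlined.
On the hardness side, two small constructions, which share one source problem and one \FO-formula, yield \Wone-hardness for modulator to stars, modulator to paths, twin cover, and bandwidth.
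For bandwidth, the graph is the product of a clique and a path, and correctness follows by summing the coordinates of the tokens.
As the formula is first-order, this also proves their conjecture that \FOD\ parameterized by bandwidth is not in \FPT, assuming $\FPT\neq\Wone$.
\end{abstract}

\section{Introduction}
When the resources of a system end up in the wrong places, it is usually cheaper to move some of them than to start afresh.
\emph{Solution discovery}, introduced by Fellows et al.~\cite{Fellows}, models such repairs on graphs.
We are given a graph, a set of vertices holding tokens, and a budget~$b$, and we ask whether $b$ token slides suffice to reach a set with a desired property.
In contrast to combinatorial reconfiguration, the final set is not given, and the intermediate placements are unconstrained.

\subsection{Meta-theorems for solution discovery}
A meta-theorem treats all properties expressible in a logic at once.
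If $b$ is a parameter, the slides can be written into the formula, and results such as Courcelle's theorem~\cite{Courcelle} apply directly.
Bousquet et al.~\cite{BMMNS} studied the harder setting in which only the formula and the structure of the graph are restricted, and obtained two algorithms and four hardness results.
Our purpose is to prove these results with much less machinery.
We use none of the lemmas proved in~\cite{BMMNS}.
The algorithms rely on the same classical tools as theirs, and the hardness proofs assume only the \Wone-hardness of \textsc{Multicolored Clique}.

\section{Main results}
Throughout, $n$ is the number of vertices, $k$ is the number of tokens, and $\phi$ is the formula.
We begin with the first theorem of~\cite{BMMNS}.

\begin{restatable}{theorem}{thmXP}\label{thm:tw}
\MSOTD\ is in \XP\ when parameterized by treewidth.
On graphs of treewidth $w$, it can be solved in time $f(|\phi|,w)\cdot(2k+1)^{2w+2}\cdot n^{O(1)}$ for a computable function~$f$.
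\end{restatable}

The original proof maintains six-tuples along a nice tree decomposition, with separate rules for introduce nodes (in four cases), forget nodes, and join nodes.
We keep its two ingredients, logical types and token counts on a separator.
However, we make each decision exactly once, at a leaf of a binary tree, so partial solutions never have to be reconciled.
A state is then just a type and a vector, and the only rule is to compose the types and add the vectors (Section~\ref{sec:tw}).

\begin{restatable}{theorem}{thmND}\label{thm:nd}
\MSOD\ is in \FPT\ when parameterized by neighborhood diversity and $|\phi|$.
\end{restatable}

Here our gain is modest.
We follow the plan of~\cite{BMMNS}, but compute a flow in the input graph itself, which removes their quotient network and its case distinction (Section~\ref{sec:nd}).

We then turn to hardness.
The next statement comprises three theorems of~\cite{BMMNS}.

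\begin{restatable}{theorem}{thmHub}\label{thm:hub}
\FOD\ is \Wone-hard for each of the parameters modulator to stars number, modulator to paths number, and twin cover number, even for a fixed formula.
\end{restatable}

The original proofs use two source problems and three formulas.
We use one construction, in which the only requirement on a gadget is that it be connected.
Taking the gadgets to be stars, paths, or cliques gives the three results (Section~\ref{sec:hub}).

\begin{restatable}{theorem}{thmBW}\label{thm:bw}
\FOD, and hence \MSOD, is \Wone-hard when parameterized by bandwidth, even for a fixed formula.
\end{restatable}

The \MSO\ version is the most involved result of~\cite{BMMNS}.
Its proof builds ladder gadgets, brings solutions into a canonical form, and eliminates cycles of token exchanges between gadgets.
In our construction, all solutions have the same sum of column numbers, so a tight budget confines every token to its row, and no exchange argument is needed (Section~\ref{sec:bw}).
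The \FO\ version was conjectured in~\cite{BMMNS}, and we know of no earlier proof.

\section{Other Background and Related Work}
Counting the tokens that cross a bag goes back to the treewidth algorithms of Fellows et al.~\cite{Fellows} for specific problems; Saito et al.~\cite{Saito} treat several such problems for cliquewidth.
Our recurrence combines the proof of Courcelle's theorem via types, as presented by Grohe~\cite{Grohe}, with the dynamic program of Cunningham and Geelen~\cite{CG} for integer programs of bounded branch-width.
Other combinations of monadic second-order logic with counting appear in~\cite{Szeider,Knop}.
The ``shapes'' behind Theorem~\ref{thm:nd} come from~\cite{Lampis,Knop,Gima}.

The hardness of \MSS\ is known~\cite{GKO}, also in sparse variants~\cite{GOR}, and the variant we need is close to \textsc{Planar Arc Supply}~\cite{BLP}, which is used in~\cite{BMMNS}.
We prove it directly, using Behrend's idea of excluding averages by means of squares~\cite{Behrend}; non-averaging sets play a similar role in~\cite{JKMS}.
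All-or-nothing gadgets and tight budgets are already present in~\cite{BMMNS}.
In particular, the gadgets and the scaling step of Section~\ref{sec:hub} are stripped-down versions of their supply cliques and of their large multiplier.

More recently, Gerhard et al.~\cite{Gerhard} used gadgets with two states to show that \textsc{Vertex Cover Discovery} is \Wone-hard for cutwidth.
This does not give Theorem~\ref{thm:bw}, since bounded cutwidth does not imply bounded bandwidth.
Decker and Siebertz~\cite{Decker} proved hardness for bandwidth plus number of colors for the different problem of coloring discovery.

\section{Preliminaries}
\subsection{Colored graphs and logic}
We write $[m]=\{1,\dots,m\}$.
Graphs may carry \emph{colors}, that is, unary predicates; colors not mentioned in the formula are ignored.
The logic \FO\ quantifies over vertices, \MSO\ also over vertex sets, and \MSOT\ also over edge sets.
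A formula $\phi(X)$ has one free vertex-set variable, and $T$ is a \emph{solution} if $G\models\phi(T)$.

For a graph $H$, a set $T\subseteq V(H)$, and a tuple $\bar v$ of vertices, the \emph{type} $\tp_q(H,T,\bar v)$ is the set of normalized \MSOT-formulas $\psi(X,\bar x)$ of quantifier rank at most $q$ with $H\models\psi(T,\bar v)$.
The number and size of types are bounded by a computable function of $q$, $|\bar v|$, and the number of colors.
We use the standard composition lemma of Feferman--Vaught.

\begin{lemma}[see \cite{Grohe,Makowsky}]\label{lem:fv}
Let $H_1,H_2$ be edge-disjoint subgraphs of a colored graph.
For $i\in[2]$, let $T_i\subseteq V(H_i)$, and let $\bar v_i$ be a tuple of vertices of $H_i$ that includes all of $V(H_1)\cap V(H_2)$.
Let $\bar v$ be a tuple of entries of $\bar v_1$ and $\bar v_2$.
Then $\tp_q(H_1\cup H_2,T_1\cup T_2,\bar v)$ is computable from $\tp_q(H_1,T_1,\bar v_1)$, $\tp_q(H_2,T_2,\bar v_2)$, and the equalities among the entries of the three tuples.
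\end{lemma}

The lemma is often stated for sets $T_1,T_2$ that agree on the common vertices.
This makes no difference: adding the $j$th entry of $\bar v_i$ to $T_i$ amounts to replacing each atom $X(y)$ by $X(y)\vee y=x_j$.

\subsection{Solution discovery}
For a logic $\mathcal L$, an instance of $\mathcal L$-\textsc{Discovery} consists of a colored graph $G$, a set $S\subseteq V(G)$ with one token on each of its $k$ vertices, a budget $b$, and an $\mathcal L$-formula $\phi(X)$.
A \emph{slide} moves one token along one edge.
The question is whether at most $b$ slides can lead to a solution $T$, with one token on each vertex of $T$ and none elsewhere.
As in~\cite{BMMNS}, tokens may share a vertex along the way.

Both algorithms describe slides as a flow.
Orient the edges of $G$ arbitrarily.
The vertices and edges of $G$ are its \emph{elements}; a vertex \emph{touches} itself, and an edge touches its endpoints.
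An \emph{assignment} $x$ to a set $A$ of elements gives each vertex $v\in A$ a value $x_v\in\{0,1\}$ and each edge $e\in A$ a value $x_e\in\Z$.
We think of $x_v$ as the final number of tokens on $v$, and of $x_e$ as the net number of tokens crossing $e$.
With $\chi_v\in\Z^{V(G)}$ denoting the unit vector of $v$, set
\begin{gather*}
T(x)=\{v\in A: x_v=1\},\qquad \cost(x)=\sum_{e\in A}|x_e|,\\
\ex(x)=\sum_{v\in A}\bigl(\mathbf 1_S(v)-x_v\bigr)\chi_v+\sum_{(u,v)\in A}x_{(u,v)}\,(\chi_v-\chi_u).
\end{gather*}
We call $\ex(x)$ the \emph{excess} of $x$.
The following is the usual correspondence between flows and paths.

\begin{lemma}\label{lem:flow}
A set $T$ is reachable with at most $b$ slides if and only if some assignment $x$ to all elements has $T(x)=T$, $\ex(x)=0$, and $\cost(x)\le b$.
In that case, $x$ can be chosen so that each of its restrictions has its excess in $[-k,k]^{V(G)}$.
\end{lemma}

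\begin{proof}
Given the slides, shorten the route of each token to a path, and let $x$ record $T$ and the net crossings.
Consider one token and one coordinate $v$ of the excess.
If the token visits $v$, it contributes a single $+1$ (for starting at or entering $v$) and a single $-1$ (for ending at or leaving $v$); otherwise it contributes nothing.
Hence $\ex(x)=0$, and every partial sum lies in $[-k,k]$.

Conversely, given $x$, replace each edge $e$ by $|x_e|$ parallel arcs, directed according to the sign of $x_e$.
As $\ex(x)=0$, at every vertex $v$ the number of tokens minus $\mathbf 1_T(v)$ equals the outdegree minus the indegree.
Summing over $v$ gives $|T|=k$.
So, until $T$ is reached, some vertex has a surplus token, and therefore an outgoing arc.
Slide the token along this arc and delete the arc.
The equations are preserved, and the process stops after at most $\cost(x)$ slides.
\end{proof}

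\subsection{Parameterized complexity and structural graph parameters}
We refer to~\cite{Cygan} for parameterized complexity and tree decompositions.
A tree decomposition of minimum width is computable in \FPT\ time~\cite{Bodlaender}.
Vertices $u,v$ are \emph{twins} if $N(u)\setminus\{v\}=N(v)\setminus\{u\}$, and the \emph{neighborhood diversity} $nd(G)$ is the number of classes of twins.
The \emph{modulator to stars} (\emph{paths}) \emph{number} is the least number of vertices whose deletion leaves a disjoint union of stars (paths), single vertices included.
The \emph{twin cover number} is the least number of vertices whose deletion leaves a disjoint union of cliques, each consisting of twins of $G$.
The \emph{bandwidth} is the least $\beta$ such that the vertices can be listed with any two adjacent ones at most $\beta$ positions apart.
The vertices of graphs built in reductions are called \emph{nodes}.

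\section{\texorpdfstring{\MSOT}{MSO2}-Discovery Parameterized by Treewidth is in \texorpdfstring{\XP}{XP}}\label{sec:tw}
By Lemma~\ref{lem:flow}, we seek a cheapest assignment $x$ with $\ex(x)=0$ and $G\models\phi(T(x))$.
Cost and excess are additive over disjoint sets of elements, and types compose.
It thus suffices to assemble the elements in an order that keeps the interfaces small.

Consider a rooted tree in which some leaves are labeled by elements, each element being used once.
For a node $i$, let $A_i$ be the set of elements in its subtree.
The \emph{boundary} $\partial_i$ is the set of vertices touched both by an element of $A_i$ and by an element outside $A_i$.

\begin{lemma}\label{lem:tree}
If $G$ has treewidth $w$, we can compute in \FPT\ time such a tree in which all leaves are labeled, all inner nodes have two children, and $|\partial_i|\le w+1$ for all $i$.
\end{lemma}

\begin{proof}
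Root a tree decomposition of width $w$.
For each element, pick a bag containing the vertices it touches, and attach a copy of this bag as a new leaf labeled by the element.
Duplicate bags until every node has at most two children.
A vertex of $\partial_i$ occurs in a bag inside the subtree of $i$ and in a bag outside it, and hence in the bag of $i$.
Finally, delete the subtrees without labels and suppress the nodes with one child; this creates no new set $A_i$.
\end{proof}

\thmXP*

\begin{proof}
Let $q$ be the quantifier rank of $\phi$, and take the tree of Lemma~\ref{lem:tree}.
For a node $i$, let $G_i$ consist of the edges in $A_i$ and the vertices touched by $A_i$.
Let $Z_i$ be the set of integer vectors in $[-k,k]^{V(G)}$ that vanish outside $\partial_i$.
An assignment $x$ to $A_i$ is \emph{valid} if, for every node $j$ in the subtree of $i$ (including $i$), its restriction to $A_j$ has its excess in $Z_j$.
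Its \emph{state} is the pair
\[
\bigl(\tp_q(G_i,T(x),\partial_i),\ \ex(x)\bigr),
\]
where $\partial_i$ is listed in a fixed order.
We compute the minimum cost $c_i(\tau,z)$ of a valid assignment to $A_i$ with state $(\tau,z)$, setting it to $\infty$ if there is none.

\subparagraph*{Leaves.}
We try the two values of a vertex, or the $2k+1$ values of an edge that lie in $[-k,k]$.
Types are found by brute force, as $G_i$ has at most two vertices.

\subparagraph*{Inner nodes.}
Let $i$ have children $j$ and $h$.
The graphs $G_j$ and $G_h$ are edge-disjoint, their common vertices lie in $\partial_j\cap\partial_h$, and $\partial_i\subseteq\partial_j\cup\partial_h$.
So Lemma~\ref{lem:fv} gives a computable operation $\oplus_i$ that maps the types at $j$ and $h$ to the type at $i$.
Since $A_i$ is the disjoint union of $A_j$ and $A_h$, a valid assignment to $A_i$ is precisely a pair of valid assignments to $A_j$ and $A_h$ whose excesses sum to a vector of $Z_i$.
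Therefore, for $z\in Z_i$,
\[
c_i(\tau,z)=\min\bigl\{c_j(\tau',z')+c_h(\tau'',z'')\ :\ \tau'\oplus_i\tau''=\tau,\ z'+z''=z\bigr\}.
\]

\subparagraph*{The root.}
At the root $r$ we have $G_r=G$ and $Z_r=\{0\}$.
We accept if $c_r(\tau,0)\le b$ for some type $\tau$ containing $\phi$.
If we accept, Lemma~\ref{lem:flow} shows that we have a yes-instance.
Conversely, for a yes-instance, take the assignment $x$ provided by that lemma.
If $v\notin\partial_i$, then $A_i$ contains none or all of the elements touching $v$.
In both cases the restriction of $x$ to $A_i$ has excess $0$ at $v$.
Hence $x$ is valid, and we accept.

Each table has at most $\gamma\cdot(2k+1)^{w+1}$ entries, where the number $\gamma$ of types is bounded in terms of $|\phi|$ and $w$.
Going through all pairs of entries at each inner node gives the running time.
\end{proof}

\section{\texorpdfstring{\MSO}{MSO1}-Discovery Parameterized by Neighborhood Diversity is in \texorpdfstring{\FPT}{FPT}}\label{sec:nd}
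Partition $V(G)$ into classes $V_1,\dots,V_\ell$ of twins with equal colors, where $\ell\le nd(G)\cdot2^{|\phi|}$.
Let $r=2^{|\phi|}|\phi|+1$.
We need the following results of Lampis.

\begin{lemma}[\cite{Lampis}]\label{lem:lampis}
For an \MSO-formula $\phi(X)$, whether $G\models\phi(T)$ can be tested in \FPT\ time with respect to $\ell+|\phi|$.
The answer is the same for two sets $T,T'$ that differ only inside one class $V_i$, provided that $|T\cap V_i|$ and $|T'\cap V_i|$ are equal or both lie in $[r,|V_i|-r]$.
\end{lemma}

\thmND*

\begin{proof}
For each $i$, split $\{0,\dots,|V_i|\}$ into the interval $[r,|V_i|-r]$, if it is nonempty, and at most $2r$ singletons.
Go through the at most $(2r+1)^\ell$ ways of choosing one part $J_i$ for every $i$.
By Lemma~\ref{lem:lampis}, applied class by class, either all or none of the sets $T$ with $|T\cap V_i|\in J_i$ for all $i$ are solutions.
So it suffices to find one such set that is reachable with the fewest slides, and to test it.

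This is a minimum-cost flow problem.
Replace each edge of $G$ by two opposite arcs of cost $1$ and infinite capacity, and let each vertex of $S$ supply one unit.
Join every $v\in V_i$ to a new vertex $y_i$ by an arc of capacity $1$.
Join $y_i$ to a common sink of demand $k$ by an arc whose flow must lie in $J_i$.
The new arcs have cost $0$.
An integral optimum, if one exists, is found in polynomial time~\cite{AMO}.
By Lemma~\ref{lem:flow}, the vertices that send flow to some $y_i$ form the required set, and the cost is the number of slides.
We accept if, for some choice, this set is a solution and the cost is at most $b$.
\end{proof}

\section{The Source Problem and the Formula}\label{sec:common}
Both reductions start from \MSS.
Given nonzero vectors $a_1,\dots,a_m\in\N^d$ and a target $t\in\N^d$, all in unary, it asks for a set $I\subseteq[m]$ such that
\[
a_I:=\sum_{i\in I}a_i
\]
equals $t$.
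The parameter is $d$.
An instance is \emph{two-sided} if the coordinates are partitioned into nonempty sets $P$ and $Q$, and each $a_i$ has at most one nonzero entry in $P$ and at most one in $Q$.

\begin{lemma}\label{lem:mss}
\MSS\ is \Wone-hard, even on two-sided instances.
\end{lemma}

\begin{proof}
We reduce from \textsc{Multicolored Clique}, which is \Wone-hard~\cite{Cygan}.
We are given a graph on $[n]$ with edges $e_1,\dots,e_\ell$, partitioned into independent sets $V_1,\dots,V_\kappa$ with $\kappa\ge2$, and we seek a clique of size $\kappa$, the parameter.
Let $g(u)=\kappa nu^2+u$ and $C=2\kappa g(n)$.
Take $P=\binom{[\kappa]}2$ and $Q=[\kappa]$, with target $6\ell+1$ on each coordinate of $P$ and $C$ on each coordinate of $Q$.
The vectors, given by their nonzero entries, are the following.
\begin{itemize}
\item For an edge $e_r=uv$ with $u\in V_i$, $v\in V_j$, and $i<j$, one vector has $2\ell+r$ at $\{i,j\}$ and $g(u)$ at $i$. A second vector has $4\ell+1-r$ at $\{i,j\}$ and $g(v)$ at $j$.
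\item For a vertex $u\in V_i$, one vector has $C-(\kappa-1)g(u)$ at $i$.
\end{itemize}
All numbers are polynomially bounded, and the vectors of the vertices and edges of a clique of size $\kappa$ sum to the target.

Conversely, consider a set of vectors that sums to the target.
The nonzero entries at $\{i,j\}$ are distinct numbers in $[2\ell+1,4\ell]$.
So exactly two are selected, and as they sum to $6\ell+1$, they belong to the same edge.
Thus one edge is selected for each pair of classes.
Let $u_1,\dots,u_{\kappa-1}$ be the endpoints in $V_i$ of the selected edges.
These edges contribute less than $C/2$ to coordinate $i$, while each vertex of $V_i$ would contribute more than $C/2$.
Hence exactly one $u\in V_i$ is selected, and $\sum_h g(u_h)=(\kappa-1)g(u)$.
Comparing remainders and quotients modulo $\kappa n$ gives $\sum_h u_h=(\kappa-1)u$ and $\sum_h u_h^2=(\kappa-1)u^2$.
Then $\sum_h(u_h-u)^2=0$, so every $u_h$ equals $u$.
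The selected vertices therefore form a clique.
\end{proof}

Our graphs have three disjoint colors, red, blue, and green, and may have uncolored nodes.
A \emph{switch} is a connected component of the subgraph induced by the red and blue nodes.
Writing $\mathrm{Sw}(x)$ for $\mathrm{Red}(x)\vee\mathrm{Blue}(x)$, we use in all reductions the formula
\begin{align*}
\phi_0(X):={}&\forall x\,\Bigl[\bigl(\mathrm{Green}(x)\to X(x)\bigr)\wedge\bigl(X(x)\to\mathrm{Green}(x)\vee\mathrm{Sw}(x)\bigr)\Bigr]\ \wedge\\
&\forall x\forall y\,\Bigl[E(x,y)\wedge\mathrm{Sw}(x)\wedge\mathrm{Sw}(y)\to
\Bigl(\bigl(X(x)\leftrightarrow\mathrm{Red}(x)\bigr)\leftrightarrow\bigl(X(y)\leftrightarrow\mathrm{Red}(y)\bigr)\Bigr)\Bigr].
\end{align*}
The second line says that the truth value of $X(x)\leftrightarrow\mathrm{Red}(x)$ is constant on each switch.
So if the switches are $H_1,\dots,H_m$, the solutions are exactly the following sets, for $I\subseteq[m]$:
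\[
T_I=\{\text{green nodes}\}\ \cup\ \bigcup_{i\in I}\{\text{red nodes of }H_i\}\ \cup\ \bigcup_{i\notin I}\{\text{blue nodes of }H_i\}.
\]
In each reduction, it remains to show that $T_I$ is reachable within the budget if and only if $a_I=t$.

\section{Hardness for Modulator to Stars, Modulator to Paths, and Twin Cover Numbers}\label{sec:hub}

\thmHub*

Take a two-sided instance, and let $\Delta=\sum_{q\in Q}t(q)$.
Multiply the entries in $P$ of all vectors, including $t$, by $\Delta+1$; this does not change the answer.
For each $i$, fix $p_i\in P$ and $q_i\in Q$ such that $a_i$ vanishes on all other coordinates.
The idea is that turning switch $i$ from blue to red absorbs $a_i(p_i)$ tokens from one hub and releases $a_i(q_i)$ tokens to another.
We build a graph $H$ as follows.

\subparagraph*{Hubs.}
For each coordinate $j$, create an uncolored \emph{hub} $h_j$ with $t(j)$ pendant leaves.
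The leaves are uncolored if $j\in P$ and green if $j\in Q$.

\subparagraph*{Switches.}
For each $i$, let $H_i$ be any connected graph with $a_i(p_i)$ red nodes and $a_i(q_i)$ blue nodes.
Make all its nodes adjacent to $h_{p_i}$ and $h_{q_i}$.

\medskip\noindent
Initially, the uncolored leaves and the blue nodes hold tokens.
The budget is $b=2\sum_jt(j)$.

Deleting the $d$ hubs leaves the switches and isolated nodes.
Choosing all switches to be stars, or all to be paths, therefore bounds the corresponding modulator number by $d$.
If they are all cliques, the nodes of each switch are twins, and the hubs form a twin cover.
The construction takes polynomial time, so Theorem~\ref{thm:hub} follows from Lemma~\ref{lem:mss} and the next lemma.

\begin{lemma}
The set $T_I$ is reachable with at most $b$ slides if and only if $a_I=t$.
\end{lemma}

\begin{proof}
Suppose that $a_I=t$, and consider the switches $H_i$ with $i\in I$.
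For $p\in P$, slide the $t(p)$ tokens on the leaves of $h_p$ through $h_p$ onto the $a_I(p)$ adjacent red nodes of these switches.
For $q\in Q$, slide the $a_I(q)$ tokens on their blue nodes adjacent to $h_q$ through $h_q$ onto its $t(q)$ leaves.
This reaches $T_I$ with $b$ slides.

Conversely, suppose that $T_I$ is reached with at most $b$ slides.
For $p\in P$, emptying $h_p$ and its leaves takes $t(p)$ slides from the leaves to $h_p$ and $t(p)$ slides from $h_p$ into switches.
For $q\in Q$, filling the leaves of $h_q$ takes $t(q)$ slides from switches to $h_q$ and $t(q)$ slides from $h_q$ to its leaves.
These slides exhaust the budget, so there are no others.
For $i\in I$, every red node of $H_i$ must thus receive a token from $h_{p_i}$, and every blue node must pass a token to $h_{q_i}$.
Hence $a_I\le t$ in every coordinate.
Moreover, $|T_I|=|S|$ means that
\[
\sum_{p\in P}\bigl(t(p)-a_I(p)\bigr)=\sum_{q\in Q}\bigl(t(q)-a_I(q)\bigr).
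\]
The left side is a multiple of $\Delta+1$, and the right side lies in $[0,\Delta]$.
So both sides vanish, and since no term is negative, $a_I=t$.
\end{proof}

\section{Hardness of \texorpdfstring{\FO}{FO}-Discovery for Bandwidth}\label{sec:bw}

\thmBW*

Take any instance of \MSS.
Let $s=\sum_{i=1}^ma_i$ and $M=1+\max_js(j)$.
We may assume that $t\le s$ in every coordinate, since otherwise the answer is no.
Each vector gets a red copy and a blue copy in the same columns, so that the choice between them affects only the rows in which the tokens end.

\subparagraph*{The graph.}
The nodes of $H$ form an array with columns $1,\dots,(m+1)M$ and $2d$ rows, namely a \emph{red row} and a \emph{blue row} for each coordinate $j$.
Each row is a path, each column is a clique, and there are no other edges.
Listing the nodes column by column, always in the same order of rows, shows that the bandwidth is at most $2d$.

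\subparagraph*{Switches.}
For all $i$ and $j$, color the nodes in columns $iM+1,\dots,iM+a_i(j)$ red in the red row of $j$, and blue in the blue row of $j$.
All other nodes are uncolored.
The nodes colored for $a_i$ are connected through column $iM+1$, and the columns divisible by $M$ are uncolored.
So each $a_i$ yields exactly one switch $H_i$.

\subparagraph*{Tokens and budget.}
Place tokens on the first $t(j)$ nodes of the red row of $j$ and on the first $s(j)-t(j)$ nodes of the blue row of $j$.
For a placement $Y$ of tokens, let $\pi(Y)$ be the sum of their column numbers.
The red and the blue nodes of a switch occupy the same columns with the same multiplicities, so $\pi(T_I)$ does not depend on $I$.
We set $b=\pi(T_\emptyset)-\pi(S)$.
Figure~\ref{fig:bw} shows an example.

\begin{figure}[ht]
\centering
$\begin{array}{r|cccc|cccc|cccc}
\text{column}&1&2&3&4&5&6&7&8&9&10&11&12\\\hline
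\text{red row}&\bullet&\cdot&\cdot&\cdot&\mathrm R&\mathrm R&\cdot&\cdot&\mathrm R&\cdot&\cdot&\cdot\\
\text{blue row}&\bullet&\bullet&\cdot&\cdot&\mathrm B&\mathrm B&\cdot&\cdot&\mathrm B&\cdot&\cdot&\cdot
\end{array}$
\caption{The construction for $d=1$, $a_1=2$, $a_2=1$, and $t=1$. Bullets are tokens, and $b=16$.}
\label{fig:bw}
\end{figure}

The construction takes polynomial time, so Theorem~\ref{thm:bw} follows from Lemma~\ref{lem:mss} and the next lemma.

\begin{lemma}
The set $T_I$ is reachable with at most $b$ slides if and only if $a_I=t$.
\end{lemma}

\begin{proof}
The set $T_I$ has $a_I(j)$ nodes in the red row of $j$ and $s(j)-a_I(j)$ nodes in the blue row of $j$.
So $a_I=t$ if and only if $S$ and $T_I$ have equally many nodes in every row.

If they do, then, as all of $T_I$ lies to the right of all of $S$, we can reach $T_I$ by sliding tokens to the right along their rows.
Each slide increases $\pi$ by one, so we use $\pi(T_I)-\pi(S)=b$ slides.

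Conversely, a slide increases $\pi$ by at most one, and a slide within a column does not increase it at all.
Since $\pi$ has to increase by $b$, a sequence of at most $b$ slides that reaches $T_I$ contains no slide within a column.
Thus every row keeps its number of tokens.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows}. Prentice Hall, 1993.
\bibitem{Behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA} 32, 1946.
\bibitem{Bodlaender} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25, 1996.
\bibitem{BLP} H.~L. Bodlaender, D.~Lokshtanov, and E.~Penninkx. Planar capacitated dominating set is W[1]-hard. \emph{IWPEC}, 2009.
\bibitem{BMMNS} N.~Bousquet, A.~E. Mouawad, S.~Maaz, N.~Nishimura, and S.~Siebertz. On algorithmic meta-theorems for solution discovery: Tractability and barriers. arXiv:2510.17344, 2025.
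\bibitem{Courcelle} B.~Courcelle. The monadic second-order logic of graphs I: Recognizable sets of finite graphs. \emph{Inf. Comput.} 85, 1990.
\bibitem{CG} W.~H. Cunningham and J.~Geelen. On integer programming and the branch-width of the constraint matrix. \emph{IPCO}, 2007.
\bibitem{Cygan} M.~Cygan et al. \emph{Parameterized Algorithms}. Springer, 2015.
\bibitem{Decker} E.~Decker and S.~Siebertz. On the parameterized complexity of coloring discovery. arXiv:2609.09837, 2026.
\bibitem{Fellows} M.~R. Fellows, M.~Grobler, N.~Megow, A.~E. Mouawad, V.~Ramamoorthi, F.~A. Rosamond, D.~Schmand, and S.~Siebertz. On solution discovery via reconfiguration. arXiv:2304.14295, 2023.
\bibitem{GKO} R.~Ganian, F.~Klute, and S.~Ordyniak. On structural parameterizations of the bounded-degree vertex deletion problem. \emph{Algorithmica} 83, 2021.
\bibitem{GOR} R.~Ganian, S.~Ordyniak, and C.~S. Rahul. Group activity selection with few agent types. arXiv:1808.06954, 2018.
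\bibitem{Gerhard} E.~Gerhard, S.~Maaz, P.~Schott, S.~Siebertz, and J.~Wodtke. FO value discovery and partial vertex cover discovery. arXiv:2607.06446, 2026.
\bibitem{Gima} T.~Gima, T.~Ito, Y.~Kobayashi, and Y.~Otachi. Algorithmic meta-theorems for combinatorial reconfiguration revisited. \emph{Algorithmica} 86, 2024.
\bibitem{Grohe} M.~Grohe. Logic, graphs, and algorithms. In \emph{Logic and Automata: History and Perspectives}, 2008. Also ECCC TR07-091.
\bibitem{JKMS} K.~Jansen, S.~Kratsch, D.~Marx, and I.~Schlotter. Bin packing with fixed number of bins revisited. \emph{J. Comput. Syst. Sci.} 79, 2013.
\bibitem{Knop} D.~Knop, M.~Kouteck\'y, T.~Masa\v{r}\'ik, and T.~Toufar. Simplified algorithmic metatheorems beyond MSO: Treewidth and neighborhood diversity. \emph{Log. Methods Comput. Sci.} 15, 2019.
\bibitem{Lampis} M.~Lampis. Algorithmic meta-theorems for restrictions of treewidth. \emph{Algorithmica} 64, 2012. Preliminary version: arXiv:0910.0582.
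\bibitem{Makowsky} J.~A. Makowsky. Algorithmic uses of the Feferman--Vaught theorem. \emph{Ann. Pure Appl. Logic} 126, 2004.
\bibitem{Saito} R.~Saito, A.~Sommer, T.~Suga, T.~Suzuki, and Y.~Tamura. Solution discovery for vertex cover, independent set, dominating set, and feedback vertex set. arXiv:2511.23012, 2025.
\bibitem{Szeider} S.~Szeider. Monadic second order logic on graphs with local cardinality constraints. \emph{ACM Trans. Comput. Log.} 12, 2011.
\end{thebibliography}

\end{document}
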